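# Speed of the wave turbulence front in a vibrating plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the buildup of the energy spectrum in the isotropic kinetic equation of a thin elastic plate, with the exact Föppl–von Kármán coupling and both $2\leftrightarrow2$ and $3\leftrightarrow1$ resonances. We construct global weak solutions. Under a constant injected power $P$, we prove that their front lies between two universal multiples of $P^{1/3}t^{1/2}$ in wave number at all large times. Neither self-similarity nor locality of the interactions is assumed. The law survives weak damping up to the dissipation time. Without forcing, the law $E^{1/3}t^{1/6}$ is proved in logarithmic time average.

When many waves of small amplitude exchange energy through resonances, Weak Turbulence Theory describes their spectrum by a kinetic equation [1,2]. Its best known solutions are the stationary Kolmogorov–Zakharov spectra, which carry a constant flux across scales. Much less is known about how such a cascade is established after the forcing is switched on.

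Bending waves on a thin plate are one of the few systems in which this transient has been measured. In suitable units the deflection $\zeta$ and the stress function $\Psi$ obey

$$\partial_{tt}\zeta=-\Delta^2\zeta+\{\zeta,\Psi\},\qquad \Delta^2\Psi=-\tfrac12\{\zeta,\zeta\},\tag{1}$$

where $\{f,g\}=f_{xx}g_{yy}+f_{yy}g_{xx}-2f_{xy}g_{xy}$. The dispersion relation is $\omega=k^2$. Düring, Josserand and Rica derived the kinetic equation and its H-theorem [3,4]. For four wave vectors of zero sum, the coupling coefficient is proportional to $T/(k_1k_2k_3k_4)$, where

$$T=T_{12}+T_{13}+T_{14},\qquad T_{12}=\frac{(\mathbf k_1\times\mathbf k_2)^2(\mathbf k_3\times\mathbf k_4)^2}{|\mathbf k_1+\mathbf k_2|^4},\tag{2}$$

and $T_{13},T_{14}$ correspond to the other two pairings.

Following Falkovich and Shafarenko [5], Ducceschi *et al.* [6] inserted a self-similar ansatz in this equation. They obtained a front at $k\propto t^{1/2}$ under constant power and at $k\propto t^{1/6}$ without forcing, and found both laws in simulations. Auliel, Miquel and Mordant [7] then observed a front compatible with $t^{1/2}$ in a steel plate. Humbert *et al.* [8] computed front profiles after replacing the collision integral by a phenomenological diffusion. Fronts in other two-dimensional systems have recently been studied by scaling arguments and simulation [9,10]. For the plate, self-similarity cannot be taken for granted: the stationary cascade carries a logarithmic correction [3], and simulations suggest a finite-time singularity at $k=0$ [11].

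Rigorous results on energy transfer exist for the kinetic equation of the three-dimensional Schrödinger equation and for three- and four-wave equations with other kernels [12–15]. They typically exploit a sign of the collision term on convex test functions. The plate kernel has no such sign (Section 1.4). To our knowledge, neither global solutions nor a bound on the front have been obtained for it.

We prove both here. The main tool is a weighted integral of $\ln n$ whose weight moves with the front. Weighted logarithmic integrals go back to Nash [16]. The use of entropy production to control singular collision integrals is borrowed from the Boltzmann and Landau equations [17,18], and other entropies have been used for three-wave equations [19]. Part 1 states the results and estimates the kernel. Part 2 establishes inequalities for the entropy production, and part 3 applies them to the dynamics.

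## 1 The kinetic equation

### 1.1 Description of the setup

The isotropic wave action $n(\omega,t)$ is extended evenly to $\omega<0$. A resonant quadruple consists of signed frequencies with $\omega_1+\dots+\omega_4=0$. We write $w_i=|\omega_i|=k_i^2$, $n_i=n(\omega_i)$ and

$$y_i=\frac{\operatorname{sgn}\omega_i}{n_i},\qquad Y=\sum_i y_i,\qquad \Pi=n_1n_2n_3n_4 .$$

After absorbing a constant in the time unit, the equation of [3] with a source $F(\omega)\ge0$ reads

$$\partial_tn=\mathcal C[n]+F,\qquad \mathcal C[n](\omega_4)=\iint S\,\Pi\,Y\,d\omega_1d\omega_2\quad(\omega_4>0),\tag{3}$$

$$S=\frac1{w_1w_2w_3w_4}\int T^2\,\delta(\mathbf k_1+\dots+\mathbf k_4)\,d\vartheta_1\cdots d\vartheta_4 .$$

Here $\vartheta_i$ is the direction of $\mathbf k_i$. The kernel $S$ is symmetric and homogeneous of degree $-1$ in the $w_i$.

For an odd function $\phi$, put $\Phi=\sum_i\phi(\omega_i)$ and $d\Gamma=d\omega_1d\omega_2d\omega_3$. Symmetrization gives

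$$\int_0^\infty\phi\,\mathcal C[n]=\frac18\int S\,\Pi\,Y\,\Phi\,d\Gamma=\iiint_{(0,\infty)^3}G_\phi\,n(a)n(b)n(c)\,da\,db\,dc .\tag{4}$$

The symmetric function $G_\phi(a,b,c)$ is the sum of $S\Phi\operatorname{sgn}\omega_4$ over the four quadruples with $(\omega_1,\omega_2,\omega_3)=(\pm a,\pm b,c)$.

The energy measure is $d\mathcal E_t=\omega n\,d\omega$ on $\omega\ge0$. Its moments are $M_\beta=\int\omega^\beta d\mathcal E_t$, the total energy is $E=M_0$, and the injected power is $P=\int_0^\infty\omega F$. We locate the front by

$$\Omega=(M_3/E)^{1/3},\qquad k_c=E/M_{-1/2}.$$

The second quantity is the cutoff wave number used in [7]. Jensen's inequality gives $k_c^2\le\Omega$.

Throughout, the initial spectrum $n_0>0$ and the source satisfy

$$\int_0^\infty(\omega+\omega^4)(n_0+F)\,d\omega<\infty,\qquad\int_0^\infty\frac{|\ln n_0|}{(1+\omega)^4}\,d\omega<\infty.\tag{5}$$

For instance, $n_0$ may be an arbitrarily weak noise with a Gaussian cutoff in $k$.

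Since solutions may become singular, we construct them from a lattice. For $0<\epsilon\le1$, restrict all frequencies to odd multiples of $\epsilon$. This set is closed under sums of three elements. Replace $\int d\omega$ by $2\epsilon\sum$, and replace $\omega n_0$ and $\omega F$ by their averages over the cells $(\omega-\epsilon,\omega+\epsilon)$. This preserves the initial energy $E_0$ and the power $P$. A *lattice limit* is a family of measures $\mathcal E_t$ on $[0,\infty)$ that is, for every $t$, the weak limit of the lattice energy measures along one sequence $\epsilon\to0$.

### 1.2 Laws for the front

The letters $\kappa,C>0$ and the symbol $\lesssim$ denote constants independent of $n_0$, $F$, $\epsilon$ and time. Any other dependence is indicated.

**Theorem 1.** *Lattice limits exist for all $t\ge0$. Each has total energy $E_0+Pt$, has no atom at $\omega=0$ for almost every $t$, and solves (3) weakly: for $\phi\in C_c^\infty(0,\infty)$, extended oddly,*

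$$\int\frac\phi\omega\,d\mathcal E_t=\int_0^\infty\phi\,(n_0+tF)+\int_0^t\!dt'\!\iiint\frac{G_\phi}{abc}\,d\mathcal E_{t'}(a)\,d\mathcal E_{t'}(b)\,d\mathcal E_{t'}(c).\tag{6}$$

**Theorem 2.** *Let $P>0$. There is a time $t_0$, depending on $n_0$ and $F$, such that every lattice limit satisfies, for all $t\ge t_0$,*

$$\kappa P^{2/3}t\le\Omega(t)\le CP^{2/3}t,\qquad \mathcal E_t\big([P^{2/3}t,\,2P^{2/3}t]\big)\ge\kappa Pt,\tag{7}$$

$$k_c(t)\le CP^{1/3}t^{1/2},\qquad\Big(\frac1t\int_t^{2t}k_c^{-4}\,dt'\Big)^{-1/4}\ge\kappa P^{1/3}t^{1/2}.\tag{8}$$

*Moreover, for $0<\alpha<1$ and all $r>0$,*

$$\frac1t\int_t^{2t}\Big(\frac{\mathcal E_{t'}([0,r])}{E(t')}\Big)^2dt'\le C_\alpha\Big(\frac r{P^{2/3}t}\Big)^{2\alpha}.\tag{9}$$

By (7), the mean frequency $M_1/E$ used in [8] also lies between two universal multiples of $P^{2/3}t$.

**Theorem 3.** *Let $F=0$. Every lattice limit satisfies $\Omega^3\le CE^2t\ln t$ for large $t$, and*

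$$\limsup_{t\to\infty}\frac1{\ln t}\int_1^t\Big[\frac{\Omega^3}{E^2t'}+\frac{(E^2t')^{1/3}}{k_c^2}\Big]\frac{dt'}{t'}\le C.\tag{10}$$

Thus $\Omega$ and $k_c^2$ are within a factor $\lambda\ge1$ of $(E^2t)^{1/3}$, except on a set of times of upper logarithmic density at most $C/\lambda$.

**Theorem 4.** *Let $P>0$ and add a damping term $-\gamma(\omega)n$ to (3). Assume that $\gamma\not\equiv0$ is nonnegative, continuous and nondecreasing, with $\gamma(\lambda\omega)\le\lambda^2\gamma(\omega)$ for $\lambda\ge1$. Define $T_d$ by $T_d\,\gamma(P^{2/3}T_d)=\kappa_d$, where $\kappa_d$ is a small universal constant. There is a time $t_0$, depending only on $n_0$ and $F$, with the following property. If $T_d\ge2t_0$, lattice limits exist on $[0,T_d]$, solve the damped equation weakly, and satisfy (7)–(9) for $t_0\le t\le T_d/2$.*

The measured damping laws $\gamma_0+\gamma_1k^2$ [20] and $\gamma_0\omega^{0.6}$ [21] belong to this class.

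### 1.3 Strength of the resonances

Order a quadruple so that $w_1\le w_2\le w_3\le w_4$, and set $u=w_4-w_3$. Quadruples with $u=0$ have $Y=\Phi=0$ and are discarded. In the others, $\omega_3$ and $\omega_4$ have opposite signs and $w_4\le3w_3$. There are two types:

- $3\leftrightarrow1$: $\omega_1$ and $\omega_2$ have the same sign, and $u=w_2+w_1$.
- $2\leftrightarrow2$: $\omega_1$ and $\omega_2$ have opposite signs, and $u=w_2-w_1$.

**Lemma 1.** *The kernel is continuous where $w_1,u>0$, and*

$$\frac{w_1}{w_2^{3/2}w_4^{1/2}}\lesssim S\lesssim\bar S:=\frac{w_1}{w_2^{3/2}w_4^{2/5}u^{1/10}} .\tag{11}$$

*If $a\le b\le c/4$ and $u=b\pm a>0$, then*

$$|S(a,b,c,c+u)-S(a,b,c-u,c)|\lesssim(b/c)\,\bar S(a,b,c,c+u).\tag{12}$$

*Proof.* For $j=2,3,4$, let $K=|\mathbf k_1+\mathbf k_j|$. The pair $(\mathbf k_1,\mathbf k_j)$ and the remaining pair form two triangles with common base $K$. If $p$ and $q$ are their heights, then $T_{1j}=p^2q^2$. Integrating the delta function over the directions of the remaining pair gives two configurations, each with Jacobian $Kq$. Since $T^2=\sum_jT\,T_{1j}$,

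$$w_1w_2w_3w_4\,S=2\pi\sum_{j=2}^4\int_{-\pi}^{\pi}\sum_\pm\frac{T\,p^2q}{K}\,d\vartheta .\tag{13}$$

Here $\vartheta$ is the angle between $\mathbf k_1$ and $-\mathbf k_j$, and the integrand is zero when the second triangle does not exist.

For all three pairings, $K\ge k_4-k_3\ge u/(2k_4)$. The integrand is therefore locally bounded and continuous in the $w_i$, which proves continuity. Also $K\ge k_j|\vartheta|/\pi$, so that on the domain of integration

$$\int\frac{d\vartheta}K\lesssim\frac1{k_j}\ln\Big(2+\frac{w_4}u\Big)\lesssim\frac1{k_j}\Big(\frac{w_4}u\Big)^{1/10}.$$

We have $p^2\le w_1$ for every $j$. We have $q^2\le w_3$ for $j=2$, and $q^2\le w_2$ for $j=3,4$. Hence $T\le3w_1w_3$ and $0\le T-T_{12}\le2w_1w_2$. Inserting these bounds in (13) gives

$$S=S_0+S_1,\qquad S_0=\frac{4\pi}{w_1w_2w_3w_4}\int\frac{p^4q^3}K\,d\vartheta\lesssim\bar S,\qquad0\le S_1\lesssim\frac{w_2}{w_3}\bar S .$$

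In $S_0$ the pairing is $j=2$, for which

$$q^2=\frac{w_3+w_4}2-\frac{K^2}4-\frac{u^2}{4K^2}.$$

On the set $|\cos\vartheta|\le1/2$, the ratio $K^2/(w_1+w_2)$ lies in $[1/2,3/2]$. There $u\le2K^2$, $p^2\ge w_1/4$ and $q^2\ge w_3/4$. This proves the lower bound in (11).

In (12), the two integrals defining $S_0$ differ only through $(w_3+w_4)/2=c\pm u/2$. The derivative of $(q^2)_+^{3/2}$ in this parameter is $O(c^{1/2})$, and the prefactors differ by a relative amount $O(u/c)$. So $S_0$ changes by $O(\bar Su/c)$. The bound on $S_1$ completes the proof. ∎

Two consequences will be used repeatedly. First, $u\le2w_2$ gives

$$Su\lesssim(w_1/w_4)^{2/5}.\tag{14}$$

Second, $|\Phi|$ equals $u$ times the modulus of a difference of two averages of $\phi'$. Therefore

$$|G_\phi(a,b,c)|\lesssim(a/c)^{2/5}\operatorname*{osc}_{[0,3c]}\phi'\qquad(a\le b\le c).\tag{15}$$

On the lattice, (11) gives $S\lesssim1/\epsilon$. Thus $\mathcal C$ is a bounded cubic map on sequences with $M_3<\infty$, and the corresponding norm of $\mathcal C[n]$ is at most $C_\epsilon E^2M_3$. Taking $\phi=\omega$ in (4) gives $E=E_0+Pt$, so the lattice solution is unique and global. Moreover, $\mathcal C[n]$ is a nonnegative term plus $n$ times a bounded function. Hence $n(t)/n(0)$ is bounded below by a positive constant on finite time intervals.

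Until Section 3.4 we work on the lattice, and "integral" and "measure" refer to it.

### 1.4 Growth of the third moment

**Lemma 2.** *With $P_3=\int\omega^4F$, one has $\dot M_3\le CEM_{-2/3}M_{2/3}+P_3$.*

*Proof.* Take $\phi=\omega|\omega|^3$. By (4), it suffices to show $|G_\phi|\lesssim a^{1/3}bc^{5/3}$ for $a\le b\le c$. For $b>c/4$ this follows from (15).

For $b\le c/4$, group the terms of $G_\phi$ by the value $u=b\pm a$. Let $S_+$ and $S_-$ be the two kernels in (12). Each group equals

$$S_+\big[\phi(c+u)+\phi(c-u)-2\phi(c)\big]+(S_--S_+)\big[\phi(c-u)-\phi(c)+\phi(b)\pm\phi(a)\big].$$

By Lemma 1, its modulus is $\lesssim\bar S\,ubc^2\lesssim ab^{2/5}c^{8/5}\le a^{1/3}bc^{5/3}$. ∎

The same test function does not give a lower bound. By (11), $G_\phi<0$ when $a\ll c-b\ll c$, because short waves then give energy to long ones. The upper bound is not closed either, since it involves $M_{-2/3}$. Entropy production will deal with both difficulties.

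## 2 Entropy production

### 2.1 Description of the functionals

In this part $f(\xi)>0$ is an even function on a lattice of the above type, with mesh at most 2 and $\int_0^\infty\xi f=1$. The quantities $y_i$, $Y$, $\Pi$ and $M_\beta$ refer to $f$. We write $\langle\xi\rangle=(1+\xi^2)^{1/2}$.

Fix a nonzero, nonnegative, even Schwartz function whose Fourier transform is supported in $(-\pi,\pi)$. Let $\chi$ be its convolution with $\langle\xi\rangle^{-4}$. Then $\chi$ has the same spectral restriction, and

$$\chi\gtrsim\langle\xi\rangle^{-4},\qquad|\chi^{(j)}|\lesssim\langle\xi\rangle^{-4-j}\quad(j=0,1,2).$$

Define the entropy deficit $H$ and the entropy production $\sigma$ by

$$H=-\int_0^\infty\chi\ln f\,d\xi,\qquad\sigma=\int\frac{S\,\Pi\,Y^2}{\langle\max_iw_i\rangle^4}\,d\Gamma,\qquad X=1+\sigma .$$

We assume throughout this part that $\int\chi|\ln f|$ and $\sigma$ are finite. Since $\ln_+x\le x$,

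$$0\le\int_0^\infty\chi\,\ln_-(\xi f)\,d\xi\le H+C.\tag{16}$$

To bound $\sigma$ from below, fix $a,b>0$ and put $\ell=a+b$. For $\xi>-\ell$, consider the quadruple $(a,b,\xi,-\xi-\ell)$ and set

$$v=\frac1{f(a)}+\frac1{f(b)},\qquad z'=\frac1{f(\xi)},\qquad z=\frac1{f(\xi+\ell)},\qquad D(\xi)=\frac{Y^2}{zz'} .$$

Then $Y=v+z'\operatorname{sgn}\xi-z$ and $\Pi Y^2=f(a)f(b)D$. For either sign of $\xi$ we have $|z-z'|\le v+\sqrt{Dzz'}$. Solving this for $\sqrt z$ or $\sqrt{z'}$ gives

$$z\le(z'+v)(1+\sqrt D)^2,\qquad z'\le(z+v)(1+\sqrt D)^2.\tag{17}$$

For $\xi<0$ there is the further implication

$$z+z'\ge2v\quad\Longrightarrow\quad D\ge\frac{(z+z')^2}{4zz'}\ge1.\tag{18}$$

### 2.2 Energy of the long waves

**Lemma 3.** *Let $Q(r)=\int_{(0,r]}\xi f$. For $0<\alpha<1$ and $0<\beta<1$,*

$$Q(r)\le C_\alpha\,(rX^{1/2})^\alpha,\qquad M_{-\beta}\le C_\beta\,X^{\beta/2}.\tag{19}$$

*Proof.* The second bound follows from the first, with $\alpha>\beta$, and from $Q\le1$.

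Let $r$ be a lattice point maximizing $Q(r)/r^\alpha$, and put $\tau=Q(r)/r$. The maximum is at most $\tau^\alpha$, and it is at most 1 if $r\ge1$. It therefore suffices to prove $\tau^2\le C_\alpha\sigma$ when $r<1$.

Let $\delta=4^{-1/\alpha}$. By maximality, $Q(\delta r)\le\tau r/4$. The points of $(0,r]$ where $\xi f<\tau/8$ also carry an energy at most $\tau r/4$. Hence

$$\mathcal G=\{\delta r<\xi\le r:\ \xi f\ge\tau/8\}\quad\text{satisfies}\quad\int_{\mathcal G}f\ge\tau/2 .$$

Fix $a,b\in\mathcal G$, so that $v\le8\ell/\tau$ and $2\delta r\le\ell\le2r$. For $\xi_0$ in $[\ell/4,3\ell/4]$, an interval of lattice measure at least $\ell/3$, put $\xi_j=\xi_0+j\ell$. Given an integer $N\ge2$, call $\xi_0$ *quiet* if $D(\xi_j)\le N^{-2}$ for $-1\le j<N$.

For a quiet point, (18) applied at $\xi_{-1}$ gives $1/f(\xi_0)\le2v$. Iterating (17) then gives $1/f(\xi_j)\le e^2(j+2)v$. Thus

$$\xi_jf(\xi_j)\ge\frac\tau{64e^2}\qquad(0\le j\le N).$$

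If quiet points filled half of the interval, we would have $Q((N+1)\ell)\ge\kappa\tau(N+1)\ell$. But maximality gives $Q((N+1)\ell)\le\tau r((N+1)\ell/r)^\alpha$. Since $\ell\ge2\delta r$, these bounds are incompatible for a large $N$ depending only on $\alpha$.

With this $N$, every pair $a,b\in\mathcal G$ therefore has $D>N^{-2}$ on a set of $\xi$ of measure at least $\ell/6$. All four frequencies of these quadruples are comparable to $r$, so $S\ge\kappa_\alpha/r$ by (11). Integrating over $a,b\in\mathcal G$ gives $\sigma\ge\kappa_\alpha(\int_{\mathcal G}f)^2\ge\kappa_\alpha\tau^2/4$. ∎

### 2.3 A localized H-theorem

**Lemma 4.** $\displaystyle\int_0^\infty\chi\,\frac{\mathcal C[f]}f\ge\kappa\sigma-CX^{4/5}$.

*Proof.* Use (4) with $\phi=\chi\operatorname{sgn}(\xi)/f$. This is legitimate because each term is either nonnegative or absolutely summable. Write $\chi_i=\chi(w_i)$, $\chi_*=\min_i\chi_i$ and $\delta_i=\chi_i-\chi_*\ge0$. Then

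$$\Pi Y\Phi=\chi_*\Pi Y^2+\sum_i\delta_i\Pi y_i^2+\sum_{i<j}(\delta_i+\delta_j)\Pi y_iy_j .$$

The first term contributes at least $\kappa\sigma$. Order the $w_i$ as in Section 1.3 and split the remaining terms into three groups.

*Indices 3 and 4.* Their signs are opposite, so the terms involving only these indices sum to

$$f_1f_2\Big[\delta_3\frac{f_4}{f_3}+\delta_4\frac{f_3}{f_4}-\delta_3-\delta_4\Big]\ge-f_1f_2\big(\sqrt{\delta_3}-\sqrt{\delta_4}\big)^2\ge-f_1f_2|\chi_3-\chi_4| .$$

Now $|\chi_3-\chi_4|\lesssim u\langle w_3\rangle^{-5}$, and (14) gives $Su\lesssim(w_1w_2)^{1/5}w_3^{-2/5}$. After integration over $w_3$, the negative contribution is $O(M_{-4/5}^2)$.

*Indices 1 and 2.* These terms are nonnegative for a $3\leftrightarrow1$ resonance. For a $2\leftrightarrow2$ resonance, the same computation bounds them below by $-Cuf_3f_4$. We use $Su\lesssim1$ and integrate over $w_1\le(w_3w_4)^{1/2}$. The negative contribution is $O(M_{-1/2}^2)$.

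*Mixed terms.* Each is at most $Cw_4f(a)f(c)$ in modulus, with $a\in\{w_1,w_2\}$ and $c\in\{w_3,w_4\}$. Let $w$ be the other low frequency. Since $u$ is at least $|a-w|$ and at least one mesh,

$$\int w_4\bar S\,dw\lesssim c^{3/5}\int_0^\infty\frac{\min(a,w)}{\max(a,w)^{3/2}\,u^{1/10}}\,dw\lesssim a^{2/5}c^{3/5}.$$

These terms contribute $O(M_{-3/5}M_{-2/5})$.

By (19), all three contributions are $O(X^{4/5})$. ∎

### 2.4 Cost of moving the weight

For $a\le b\le1$, define

$$I(a,b)=\int_{-\ell/2}^\infty\frac{|\xi|}{(\xi+\ell)^{3/2}}\,\frac{D(\xi)}{\langle\xi\rangle^{4}}\,d\xi,\qquad\Delta(\xi)=|\ln f(\xi+\ell)-\ln f(\xi)| .$$

**Lemma 5.** *One has*

$$\iint_{a\le b\le1}af(a)\,bf(b)\,\frac{I(a,b)}{\ell^{5/2}}\,da\,db\lesssim\sigma,\tag{20}$$

$$\int_{-\ell/2}^\infty\frac{\xi+\ell}{\langle\xi\rangle^{4}}\,\Delta(\xi)\,d\xi\lesssim\ell+v+I^{1/2}.\tag{21}$$

*Proof.* For $\xi\ge-\ell/2$, put $\theta=|\xi|/(\xi+\ell)\le1$. The ordered moduli of the quadruple satisfy $w_1\ge a\theta$, $w_2\le b$ and $w_4\le2(\xi+\ell)$. Thus (11) gives $S\gtrsim ab^{-3/2}\theta(\xi+\ell)^{-1/2}$, which proves (20).

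We apply $\ln(1+x)\le\theta x+\ln(1/\theta)$, and the same inequality with $\sqrt\theta$, to (17). This gives

$$\Delta\le\theta vf(\xi)+vf(\xi+\ell)+2\sqrt{\theta D}+2\ln(1/\theta).$$

Multiply by $(\xi+\ell)\langle\xi\rangle^{-4}$ and integrate. The first two terms give $O(v)$ by the normalization of $f$. The third gives $O(I^{1/2})$ by the Cauchy–Schwarz inequality, since $(\xi+\ell)^{5/2}\langle\xi\rangle^{-4}$ is integrable. The last gives $O(\ell)$, because $\ln(1/\theta)\le\ell/\xi$ for $\xi>\ell$ and its integral over $[-\ell/2,\ell]$ is $O(\ell)$. ∎

**Lemma 6.** *Let $\psi=(\xi\chi)'$. If $M_3\le1/8$, then $\big|\int_0^\infty\psi\ln f\big|\lesssim X^{1/2}$.*

*Proof.* The set $\{0<\xi\le1:\xi f\ge1/8\}$ carries at least half of the energy. By (20), it contains a pair $a\le b$ with $I\lesssim\ell^{5/2}\sigma$. For this pair, $v\le8\ell$ and $\ell\le2$.

The Fourier transform of $\psi$ vanishes at 0 and outside $(-\pi,\pi)$. Poisson's formula therefore gives

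$$\sum_{j\in\mathbb Z}\psi(\xi+j\ell)=0\quad\text{for every }\xi.\tag{22}$$

Put $V(\xi)=-\sum_{j\ge1}\psi(\xi+j\ell)$. Then $V(\xi)-V(\xi-\ell)=\psi(\xi)$. Since $\psi$ is even, (22) also gives $V(-\ell-\xi)=-V(\xi)$, and so $V(-\ell/2)=0$. For $\xi\ge-\ell/2$ we have $|V'|\lesssim\ell^{-1}$ and $|V|\lesssim\ell^{-1}\langle\xi\rangle^{-3}$. Consequently

$$|V(\xi)|\lesssim\ell^{-1}(\xi+\ell)\langle\xi\rangle^{-4}.$$

On each progression $\xi+\ell\mathbb Z$, write $\ln f$ as its value at the point nearest to 0 plus a sum of increments. That value drops out by (22), and the rearrangement converges absolutely by (21). Using the symmetry $\xi\mapsto-\ell-\xi$, we obtain

$$\int_0^\infty\psi\ln f=\int_{-\ell/2}^\infty V(\xi)\,[\ln f(\xi)-\ln f(\xi+\ell)]\,d\xi .$$

By (21), the right side is $O(1+\ell^{1/4}\sigma^{1/2})$. ∎

### 2.5 Spectra with a large entropy deficit

A large value of $H$ forces the spectrum to have gaps in many octaves. These gaps in turn produce entropy.

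**Lemma 7.** *There is a universal $\eta>0$ with the following property. Let $\rho\le1/2$ and let the mesh be at most $\eta\rho$. If $f\ge1$ on $[\rho,2\rho]$ outside a set of measure $\eta\rho$, then $H\le C(\rho)X$.*

*Proof.* Let $\mathcal G=\{\xi\in[\rho,2\rho]:f\ge1\}$ and $\mathcal J=[13\rho/4,23\rho/4]$. Fix $\omega\in\mathcal J$. In the continuum, the pairs $(a,b)$ such that $a$, $b$ and $\omega-a-b$ all lie in $[\rho,2\rho]$ have area at least $\rho^2/32$. For small $\eta$, the lattice pairs for which all three lie in $\mathcal G$ therefore have measure at least $\kappa\rho^2$.

For these pairs, (17) with $\xi=\omega-a-b$ gives $1/f(\omega)\le6(1+D)$. Also $S\gtrsim1/\rho$ and $f(a)f(b)\ge1$. Integrating over $a$, $b$ and $\omega$, we find

$$\int_{\mathcal J}\ln_-f\le\int_{\mathcal J}\frac1f\le C(\rho)X .$$

Next, (20) provides a pair $a\le b$ in $\mathcal G\cap[\rho,5\rho/4]$ with $I\le C(\rho)\sigma$. Here $v\le2$ and $2\rho\le\ell\le5\rho/2$. Every $\xi>0$ is congruent modulo $\ell$ to exactly one point of $[13\rho/4,13\rho/4+\ell)\subset\mathcal J$. Bound $\ln_-f(\xi)$ by its value at that point plus the intermediate increments, multiply by $\chi$, and integrate. Each increment $\Delta(\xi)$ receives a weight at most $C(\rho)\langle\xi\rangle^{-3}$. The result follows from (21). ∎

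We measure the wave action near a frequency $r$ by

$$\mathcal N_f(r)=\int_0^\infty\nu(\xi/r)f(\xi)\,d\xi,\qquad\nu(x)=\min(x,1/x)^{1/20}.$$

**Lemma 8.** *For each integer $m\ge1$ there is a number $H_m$ such that, if the mesh is at most $\eta2^{-2m-1}$ and $H\ge H_m$, then*

$$\sum_{j=1}^m\mathcal N_f(2^{-j})^2\le CX ,$$

*with $C$ independent of $m$.*

*Proof.* Let $N_i$ be the integral of $f$ over $(2^{-i},2^{1-i}]$, so that $N_i\le2^i$. We first show that

$$\sum_{i\le2m}N_i^2\lesssim X.\tag{23}$$

This is immediate if $X\ge16^m$. Otherwise choose $H_m$ so large that the conclusion of Lemma 7 fails for all $\rho=2^{-i-1}$ with $2\le i\le2m$. For each such $\rho$, we then have $f<1$ on a subset of $[\rho,2\rho]$ of measure at least $\eta\rho$.

Take $-\xi$ in this subset, and take $a,b\in(2\rho,4\rho]$ with $f(a),f(b)\ge4$. Then (18) gives $D\ge1$, and $S\gtrsim1/\rho$. These quadruples contribute at least $\kappa(N_i-C\rho)_+^2$ to $\sigma$. Different values of $i$ involve disjoint sets of pairs $(a,b)$, so (23) follows.

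For $j\le m$, splitting the integral at $\xi=2^{-2m}$ gives

$$\mathcal N_f(2^{-j})\lesssim\sum_{i\le2m}2^{-|i-j|/20}N_i+2^{(j-m)/20}M_{-39/40}.$$

Young's convolution inequality, (23) and (19) conclude the proof. ∎

## 3 Buildup of the spectrum

### 3.1 A Lyapunov function

The predicted front frequency is

$$R(t)=\frac{E_0+Pt}{P^{1/3}}\quad\text{if }P>0,\qquad R(t)=(1+3E_0^2t)^{1/3}\quad\text{if }F=0.$$

In both cases $s=\ln(R/R(0))$ satisfies $ds=E^2dt/R^3$, and $0\le d\ln E/ds\le1$.

We also need a frequency $L(t)$ that is known to stay ahead of the actual front. Lemma 2 and $M_{2/3}\le E\Omega^{2/3}$ give

$$\frac d{dt}\Omega^3\le CEM_{-2/3}\Omega^{2/3}+\frac{P_3-P\Omega^3}E .$$

Hence $\frac d{dt}\Omega^{7/3}\le CEM_{-2/3}$ whenever $P\Omega^3\ge P_3$. Define $L$ by

$$\frac d{dt}L^{7/3}=\tfrac73\Lambda\,EM_{-2/3},$$

with a large universal constant $\Lambda\ge2$. Choose $L(0)$, independently of $\epsilon$, larger than $1$, $R(0)$, $2\Omega(0)$ and, if $P>0$, $2(P_3/P)^{1/3}$. Then

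$$\Omega(t)\le L(t)/2\quad\text{for all }t.\tag{24}$$

We apply part 2 to

$$f(\xi,t)=\frac{L^2}E\,n(L\xi,t),$$

which satisfies $\int\xi f=1$ and $M_3[f]\le1/8$. Let $\mu=(L/R)^3$. Then

$$\frac{d\ln L}{ds}=\frac{\Lambda M_{-2/3}[f]}\mu,\qquad\frac{d\mu}{ds}=3\Lambda M_{-2/3}[f]-3\mu.\tag{25}$$

Jensen's inequality and (19) give $1\le M_{-2/3}[f]\lesssim X^{1/3}$. In particular, $\mu\ge1$ at all times.

The initial value of $H$ is bounded above uniformly in $\epsilon$, by (5) and Jensen's inequality on each cell. The lower bound on $n(t)/n(0)$ from Section 1.3 keeps $\int\chi|\ln f|$ locally bounded in time. We may thus sum the equations for $\ln n$, using monotone convergence for the nonnegative terms. It follows that $H$ is absolutely continuous, that $\sigma$ is finite for almost every time, and that

$$\frac{dH}{ds}\le-\frac1\mu\int\chi\frac{\mathcal C[f]}f+\frac{d\ln L}{ds}\int(\psi\ln f-2\chi)+\frac{d\ln E}{ds}\int\chi .$$

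The source term has been dropped because it decreases $H$. Lemmas 4 and 6 and (25) now give

$$\frac{dH}{ds}\le\frac{-\kappa\sigma+CX^{4/5}+CX^{5/6}}\mu+C\le-\kappa\frac X\mu+C .$$

For any $\delta>0$, Young's inequality gives $X^{1/3}\le\delta X/\mu+C_\delta\,\mu^{1/2}$. Adding (25) with $\delta$ small, we conclude that $\mathcal F=H+\mu$ satisfies

$$\frac{d\mathcal F}{ds}\le C_0-\kappa_0\Big(\frac X\mu+\mu\Big),\qquad\mathcal F\ge\mu-C,\tag{26}$$

with universal constants. The lower bound comes from (16). We also record that

$$-3\mu\le\frac{d\mu}{ds}\le C+C\frac X\mu.\tag{27}$$

Integrating (26) gives

$$\mu(s)+\kappa_0\int_0^s\Big(\frac X\mu+\mu\Big)ds'\le\mathcal F(0)+C+C_0s.\tag{28}$$

This determines the front up to a logarithm. In the forced case, the energy flux allows us to remove the logarithm.

### 3.2 Amplitude required to carry the flux

**Lemma 9.** *Let $P>0$. For all $r$ above a threshold depending on $F$, and all $t_1<t_2$,*

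$$\int_{t_1}^{t_2}\mathcal N_n(r)^2\,dt\ge\kappa P^{2/3}(t_2-t_1)-Cr\ln\Big(1+\frac{E(t_2)}{rP^{1/3}}\Big).\tag{29}$$

*Proof.* Let $\phi=\omega(1+\omega^2/r^2)^{-5/8}$ and $U=\int\phi n$. Then $U\le\min(E,r\mathcal N_n(r))$. For large $r$ we have $\int\phi F\ge3P/4$, uniformly in $\epsilon$. We claim that

$$|G_\phi(a,b,c)|\lesssim\nu(a/r)\,\nu(b/r)\,\phi(c)/r\qquad(a\le b\le c).\tag{30}$$

By scaling, take $r=1$. If $c\le1$, then (15) gives $|G_\phi|\lesssim a^{2/5}c^{8/5}\le(ab)^{1/20}c$, as required.

If $c\ge1$, use $|\phi'|+|\phi/\omega|\lesssim\langle\omega\rangle^{-5/4}$, which implies $|\Phi|\lesssim u\langle w_1\rangle^{-5/4}$. With (14), this gives $|G_\phi|\lesssim\min(a,1)^{2/5}c^{-2/5}$. On the other hand, $\nu(a)\nu(b)\phi(c)\gtrsim\min(a,1)^{1/10}c^{-7/20}$. This proves (30).

Writing $\mathcal N=\mathcal N_n(r)$, we obtain $\dot U\ge P/2-C\mathcal N^2U/r$. Therefore

$$r\frac d{dt}\ln(rP^{1/3}+U)\ge\frac{P/2}{P^{1/3}+\mathcal N}-C\mathcal N^2\ge\frac{P^{2/3}}4-C'\mathcal N^2 .$$

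The last inequality follows by distinguishing $\mathcal N\le P^{1/3}$ from $\mathcal N>P^{1/3}$. Integration gives (29). ∎

### 3.3 Does the front keep the self-similar pace?

**Proposition 10.** *If $P>0$, there is a time $t_*$, independent of $\epsilon$, after which $\mathcal F\le C$.*

*Proof.* Let $B=(C_0+1)/\kappa_0$, and consider a window $[s_0,s_0+1]$ with $s_0$ large. If the integral of $X/\mu+\mu$ over the window exceeds $B$, then (26) gives $\mathcal F(s_0+1)\le\mathcal F(s_0)-1$.

Suppose instead that this integral is at most $B$. Then $\mu\le B$ at some point of the window, and (27) gives $\mu\le C$ on all of it. With $R_0=R(s_0)$, it follows that

$$R_0\le L\le CR_0,\qquad\int_{s_0}^{s_0+1}X\,ds\le C .$$

Put $r_j=2^{-j}R_0$. Since $E/L\le P^{1/3}$,

$$\mathcal N_n(r_j)=\frac EL\,\mathcal N_f(r_j/L)\le CP^{1/3}\mathcal N_f(2^{-j}).$$

Assume that $H\ge H_m$ throughout the window. For fixed $m$, the mesh condition of Lemma 8 and the threshold of Lemma 9 are met once $s_0$ is large. Using $P^{2/3}dt=R\,ds$, Lemma 8 gives

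$$\sum_{j=1}^m\int\mathcal N_n(r_j)^2\,dt\le CR_0 .$$

Lemma 9 bounds the same sum below by

$$R_0\Big(\kappa m-C\sum_{j\ge1}2^{-j}\ln(1+e2^j)\Big)\ge R_0(\kappa m-C).$$

For a sufficiently large universal $m$, this is a contradiction. Hence $H<H_m$ at some point of the window, and at that point $\mathcal F\le H_m+C$.

Since $d\mathcal F/ds\le C_0$, the two cases combine into

$$\mathcal F(s_0+1)\le\max\big(\mathcal F(s_0)-1,\ C\big).$$

Iteration, starting from the bound $\mathcal F(s)\le\mathcal F(0)+C_0s$, proves the proposition. ∎

We can now derive the front laws on the lattice. Take $t\ge\max(t_*,E_0/P)$ large. Then $L$ and $R$ are comparable to $P^{2/3}t$, and $E$ is comparable to $Pt$. The upper bounds in (7) and (8) follow from (24) and $k_c^2\le\Omega$.

In the variable $\xi$, the band $[P^{2/3}t,2P^{2/3}t]$ is an interval of length at least $\kappa$ inside $(0,2]$. Since $H\le C$, (16) bounds the mean of $\ln(\xi f)$ on this interval from below. Jensen's inequality then shows that the band contains a fixed fraction of the energy. This proves both lower bounds in (7).

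Finally, integrating (26) gives $\int_t^{2t}X\,dt'\le Ct$. By (19),

$$k_c^{-4}\lesssim\frac X{L^2},\qquad\frac{\mathcal E_t([0,r])}E\le C_\alpha\Big(\frac{rX^{1/2}}L\Big)^\alpha .$$

These inequalities give the rest of (8) and (9).

When $F=0$, we use instead

$$\frac{\Omega^3}{R^3}\le\mu,\qquad\frac R{k_c^2}\lesssim X^{1/2}\le\frac X\mu+\mu .$$

Since $R^3\sim3E^2t$ and $s\sim\frac13\ln t$, the bounds of Theorem 3 follow from (28), uniformly in $\epsilon$.

### 3.4 The continuum limit

On every finite time interval, (24) and (28) bound $L$, $M_3$ and $\int X\,dt$ uniformly in $\epsilon$. By (19), $M_{-\beta}$ is then bounded in $L^{2/\beta}(dt)$ for each $0<\beta<1$.

Let $\phi\in C_c^\infty(0,\infty)$. The function $G_\phi$ is continuous on $(0,\infty)^3$. Indeed, $S$ is continuous where $w_1,u>0$, and $|S\Phi|\le C_\phi\bar Su$ tends to zero when $w_1$ or $u$ does. Also $G_\phi=0$ when $a,b,c$ are all small. Hence (15) gives

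$$\frac{|G_\phi|}{abc}\le C_\phi\,(ab)^{-4/5}(1+c)^{-7/5}\qquad(a\le b\le c).\tag{31}$$

The time derivative of $\int\phi n$ is therefore bounded in $L^{5/4}(dt)$. The total energy is prescribed, and the bound on $M_3$ gives tightness. By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence converges weakly on $[0,\infty)$ for every $t$, with no loss of energy. Fatou's lemma shows that $M_{-\beta}$ is finite in the limit for almost every $t$, so there is no atom at 0 at those times.

It remains to pass to the limit in the collision term. By (31), the region $a\le\delta$ contributes at most $C_\phi\delta^{1/10}EM_{-9/10}M_{-4/5}$. The time integral of this quantity tends to zero with $\delta$, uniformly in $\epsilon$ and also for the limit. After a continuous cutoff of that region, the kernel is bounded and continuous, so weak convergence applies. This proves (6) and Theorem 1.

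Under weak convergence, $M_3$, $M_{-1/2}$ and the energy of an open set are lower semicontinuous. The energy of a closed band is upper semicontinuous. With Fatou's lemma, all the bounds of Section 3.3 therefore pass to the limit. For (9) we use the set $[0,2r)$, which is open in $[0,\infty)$, and the lower bound on $\Omega$ follows again from the bound on the band. This proves Theorems 2 and 3. ∎

### 3.5 Weak dissipation

With damping, the lattice solution is constructed by Duhamel's formula. It obeys $n(t)\ge n(0)e^{-(C_\epsilon+\gamma)t}$ on finite time intervals, with $C_\epsilon$ depending on the interval and the data. The entropy computation remains valid because $\gamma$ grows at most quadratically.

The damping contributes $-\operatorname{Cov}(\gamma,\omega^3)$ to $d\Omega^3/dt$, where the covariance is taken with respect to $\mathcal E_t/E$. This term is nonpositive because both functions are nondecreasing. Thus (24) still holds.

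Keep $R=(E_0+Pt)/P^{1/3}$, put $\bar t=t+E_0/P$, and work on the maximal initial interval on which $\bar t\,\gamma(L)\le1/8$. There the dissipated power satisfies

$$\int\gamma\,d\mathcal E_t\le\gamma(L)\int\Big(1+\frac{\omega^2}{L^2}\Big)d\mathcal E_t\le2\gamma(L)E\le\frac P4 .$$

Hence $\frac34P\bar t\le E\le P\bar t$. The previous argument changes in only three places.

- The collision term in $dH/ds$ and the terms containing $\Lambda$ in (25) acquire the factor $(E/P\bar t)^2\in[9/16,1]$. Since $\Lambda\ge2$, we still have $\mu\ge1$. Also $d\ln E/ds\le4/3$.
- The derivative $dH/ds$ acquires the term $\bar t\int\chi(\xi)\gamma(L\xi)\,d\xi\le C\bar t\,\gamma(L)\le C$.
- In Lemma 9, $\dot U$ loses at most $P/4$. This was allowed for when $3P/4$ was replaced by $P/2$.

So (26), (28) and Proposition 10 hold on this interval, with constants and a time $t_*\ge E_0/P$ independent of $\gamma$.

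We finally check that the interval contains $[0,T_d]$. Before $t_*$, (28) bounds $L$ by a number $L_*$ depending only on $n_0$ and $F$. Choose $t_0\ge\max(2t_*,L_*/P^{2/3})$. Then $\bar t\,\gamma(L)\le\kappa_d$ before $t_*$, by the monotonicity of $\gamma$. Between $t_*$ and $T_d$ we have $L\le CP^{2/3}t$, so $\bar t\,\gamma(L)\le C\kappa_d$. For a small universal $\kappa_d$, the value $1/8$ is never reached.

The limit $\epsilon\to0$ is taken as before. The energy is uniformly Lipschitz in time, and the bound on $M_3$ controls the damping term. This proves Theorem 4. ∎

## 4 Discussion and conclusion

Auliel *et al.* [7] described the buildup as a linear stage, followed by the propagation of a front and then by saturation. Within the isotropic kinetic equation, the results above give the following account of the nonlinear part of this sequence.

1. After a transient that depends on the data, the entropy deficit in the frame of the front falls below a universal constant.
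2. From then on the front lies at a wave number of order $P^{1/3}t^{1/2}$, and a fixed fraction of the energy travels with it. In particular, no logarithmic factor enters the position of the front.
3. Weak damping leaves this law intact up to a fixed fraction of the dissipation time, evaluated at the frequency of the front.

The bound (9) also shows that long waves cannot retain a finite fraction of the energy in time average. It does not exclude a singularity of the wave action at $k=0$, such as the one suggested in [11].

The results have several limitations. We start from the kinetic equation and do not derive it from (1). Isotropy and a positive initial background are assumed. The theorems cover every lattice limit, but we do not prove that this limit is unique. The universal constants are not evaluated, and convergence to a self-similar profile remains open. Without forcing, the two-sided law is obtained only in logarithmic time average, because Lemma 9 requires a source.
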